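\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[defn]{Example}

\title{The weak Lefschetz property for general forms and arbitrary powers of linear forms in $\KK[x,y,z]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix general forms $f_1,\ldots,f_s\in\KK[x,y,z]$. We prove that every Artinian ideal obtained by adjoining powers of linear forms, however these are placed relative to the $f_j$, has the weak Lefschetz property, unless its cubics form the Togliatti system $\spn(x^3,y^3,z^3,xyz)$. This contains the theorem of Schenck--Seceleanu on powers of linear forms and Anick's theorem that generic forms give the weak Lefschetz property. The conclusion holds without exception if the $f_j$ are instead arbitrary forms in $x,y$.
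\end{abstract}
\maketitle

\section{Introduction}

Let $S=\KK[x,y,z]$, with $\KK$ algebraically closed of characteristic zero. A graded Artinian quotient $A=S/I$ has the {\em Weak Lefschetz Property} (WLP) if, for a general $L\in S_1$, each map
\[
A_{t-1}\stackrel{\cdot L}{\longrightarrow}A_t
\]
has maximal rank. Anick \cite{A} proved this when $I$ is generated by generic forms, and Harima--Migliore--Nagel--Watanabe \cite{HMNW} when $I$ is a complete intersection. Schenck--Seceleanu \cite{SS} proved it when $I$ is generated by arbitrary powers of linear forms, and asked for further families of ideals which behave in the same way on a general line.

Later work has tested the theorem of \cite{SS} in two directions. The first replaces $L$ by $L^2$. Maximal rank persists if the linear forms are general \cite{AA,MN}, but not for special ones \cite{CHMN,DIV}. The second allows generators which are not powers. A single such generator can destroy WLP.

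\begin{defn}
The ideal $I$ is of {\em Togliatti type} if, in suitable coordinates,
\[
I_3=\spn(x^3,y^3,z^3,xyz).
\]
\end{defn}

Such an ideal fails WLP (see \cite[Example 3.1]{BK}). Indeed $I_2=0$, so $\dim A_2=\dim A_3=6$, and $\alpha x+\beta y+\gamma z$ divides $\alpha^3x^3+\beta^3y^3+\gamma^3z^3-3\alpha\beta\gamma xyz$. Vall\`es \cite{V} found analogues in every odd degree; see also \cite{DIV}. Recently Ilardi--Nasrollah Nejad--Tafazolian \cite{INT} studied the forms $f$ of degree $k$ for which $\langle l_1^k,\ldots,l_k^k,f\rangle$ fails WLP, and found the dimension of this space when the $l_i$ are general.

If the powers are fixed first, then adjoining general forms preserves WLP. This follows at once from the method of \cite{SS}, by specializing the new forms to powers on a line (compare \cite[\S 6]{MM}). Here we fix the forms first, and allow the number of powers, their exponents and their positions to depend on the forms. The conclusion can then fail, because a general cubic has the Hesse form $x^3+y^3+z^3+\lambda xyz$. Our main result says that nothing else goes wrong.

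\medskip
\noindent{\bf Theorem.} {\em Let $f_1,\ldots,f_s$ be general forms of any given degrees. For every choice of linear forms $l_i$ and exponents $d_i$, an Artinian ideal $\langle f_1,\ldots,f_s,l_1^{d_1},\ldots,l_n^{d_n}\rangle$ has WLP if and only if it is not of Togliatti type.}
\medskip

The case $s=0$ is the theorem of \cite{SS}, and $n=0$ is Anick's result. For $s=1$, every Artinian quotient by powers of linear forms of the coordinate ring of a general plane curve of degree different from three has WLP. We also show that powers of linear forms may be adjoined to an arbitrary ideal of binary forms (Theorem~\ref{binary}).

\section{Proof of the theorem}

As in \cite{HMNW,BK,SS}, we restrict to a line. Given forms $p_1,\ldots,p_r$ and $0\neq L\in S_1$, let $R=S/\langle L\rangle$, write $\bar p$ for the image of $p$ in $R$, and consider
\[
\Phi_t:\bigoplus_j R_{t-\deg p_j}\xrightarrow{[\bar p_1,\ldots,\bar p_r]}R_t .
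\]
We say that the forms {\em have maximal rank in degree $t$} if $\Phi_t$ has maximal rank for some $L$. This is equivalent to maximal rank for general $L$, and also for the generic line $z=ax+by$ over $\KK'=\KK(a,b)$.

\begin{lem}\label{restrict}
Let $A=S/\langle p_1,\ldots,p_r\rangle$. If $\Phi_t$ has maximal rank, then so does $\cdot L:A_{t-1}\to A_t$.
\end{lem}
\begin{proof}
The two maps have the same cokernel. If $\Phi_t$ is injective and $Lg=\sum c_jp_j$, then $L$ divides every $c_j$, so $g$ is zero in $A$.
\end{proof}

The next fact, from \cite{GS}, is the basis of the proof in \cite{SS}. It holds over any field of characteristic zero.

\begin{lem}\label{hermite}
Let $\ell_1,\ldots,\ell_n$ be pairwise independent linear forms in a polynomial ring $R$ in two variables, and let $0\le m_i\le t+1$. Then $\sum_i\ell_i^{t+1-m_i}R_{m_i-1}$ has dimension $\min(t+1,\sum m_i)$.
\end{lem}
\begin{proof}
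Under apolarity, its orthogonal complement consists of the binary forms of degree $t$ vanishing to order at least $m_i$ at the point dual to $\ell_i$, for every $i$.
\end{proof}

Fix forms $f_1,\ldots,f_s$ of degrees $k_1\le\cdots\le k_s$, and a degree $t$. Call $f_j$ {\em active} if $k_j\le t$, and put
\[
\rho=t+1-\sum_{k_j\le t}(t+1-k_j).
\]
Consider powers $l_1^{d_1},\ldots,l_n^{d_n}$ of pairwise independent linear forms, with $1\le d_i\le t$. Give $l_i^{d_i}$ the {\em weight} $m_i=t+1-d_i$, and set $N=\sum m_i$.

\begin{defn}
These powers are a {\em defect of degree $t$} if $N\le\max(\rho,0)$ and the forms $f_1,\ldots,f_s,l_1^{d_1},\ldots,l_n^{d_n}$ do not have maximal rank in degree $t$. The defect is {\em triangular} if $k_1=3$, only $f_1$ is active, and the powers are the $t$-th powers of three linearly independent forms.
\end{defn}

Every failure of maximal rank produces a defect. Indeed, if $N>\max(\rho,0)$, failure means that $\Phi_t$ is never surjective. Lower the weights in any way until $N=\max(\rho,0)$, deleting powers of weight zero. The image of $\Phi_t$ can only shrink, and its source still has dimension at least $t+1$.

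We will compare the $2n$ parameters of the $l_i$ with the number of conditions a defect imposes on the $f_j$. From here through Proposition~\ref{generic}, $R=\KK'[x,y]$ and $\bar g=g(x,y,ax+by)$. The conditions are counted by differentiating with respect to the line, a device familiar from Green's hyperplane restriction theorem \cite{G}.

\begin{lem}\label{count}
Let $\varphi:R_k\to\KK'$ be a nonzero linear functional, and let $r_i$ be the rank of the pairing $R_i\times R_{k-i}\to\KK'$, $(u,v)\mapsto\varphi(uv)$.
\begin{enumerate}
\item If $G\subseteq S_k$ is a subspace with $\varphi(\bar g)=0$ for all $g\in G$, then $\codim G\ge r_0+\cdots+r_k$. If equality holds, the $\bar g$ span $\ker\varphi$.
\item If $k\ge2$ and $\varphi(\bar f)=0$ for an irreducible $f\in S_k$, then $r_i\ge2$ for $0<i<k$. Hence $r_0+\cdots+r_k\ge 2k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $G'=G\otimes\KK'$ and $L=z-ax-by$. Let $G_i\subseteq R_{k-i}$ consist of the $\bar h$ with $L^ih\in G'$. Filtering by powers of $L$ gives $\codim G=\sum_{i=0}^k\codim G_i$. The operators $\partial/\partial a$ and $\partial/\partial b$ preserve $G'$, and
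\[
\frac{\partial}{\partial a}(L^ih)=L^{i-1}\Big(-ixh+L\frac{\partial h}{\partial a}\Big).
\]
So $xG_i\subseteq G_{i-1}$, and likewise $yG_i\subseteq G_{i-1}$. Thus $R_iG_i\subseteq G_0\subseteq\ker\varphi$, which gives $\codim G_i\ge r_i$. If equality holds for $i=0$, then $G_0=\ker\varphi$.

(2) The matrix of the pairing is the Hankel matrix with entries $\varphi(x^{k-j}y^j)$. For $0<i<k$ its $2\times2$ minors define the rational normal curve. So if $r_i=1$, then $\varphi$ is a multiple of evaluation at a point of $\PP^1(\KK')$, and $\bar f$ has a linear factor. But $f(x,1,ax+b)$ is irreducible in $\KK[a,b,x]=\KK[a,ax+b,x]$, and has degree $k$ in $x$. By Gauss's lemma $\bar f$ is irreducible over $\KK'$, a contradiction.
\end{proof}

The count will leave one borderline case, for which we need the following. Let $F=\sum F_jx^{k-j}y^j$ and $\omega=\sum\omega_jX^{k-j}Y^j$ have indeterminate coefficients. For $t\ge k$, let $P(F,\omega)$ be the determinant of the operator
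\[
h\longmapsto\omega(\partial_x,\partial_y)(Fh)
\]
on binary forms of degree $t-k$. It is a bihomogeneous polynomial over $\QQ$. For $k\ge4$ and a polynomial $\Theta$, put
\[
H(\Theta)=\det\big(\partial\Theta/\partial F_{p+q}\big)_{0\le p,q\le2}.
\]

\begin{lem}\label{hankel}
Let $k\ge4$. Then $P\ne0$, and no factor $\Theta\in\QQ[F,\omega]$ of $P$ of positive degree in $F$ divides $H(\Theta)$.
\end{lem}
\begin{proof}
Specialize $\omega$ to $X^{k-2}Y^2$. Then $P$ becomes a nonzero multiple of
\[
T=\det(F_{2+p-q})_{0\le p,q\le t-k},
\]
where $F_j=0$ for $j\notin\{0,\ldots,k\}$. Since $T$ contains the term $F_2^{t-k+1}$, we have $P\neq0$. The specialization $\Theta_0$ of $\Theta$ is a homogeneous factor of $T$ of positive degree, say $T=\Theta_0\Theta_1$, so it too contains a pure power of $F_2$.

On the line where $F_1=F_3=1$, $F_2=\tau$ and all other $F_j$ vanish, $T=\det(\tau+B)$, with $B$ the adjacency matrix of a path. The eigenvalues of $B$ are real and simple. Thus $\Theta_0$ vanishes at a real point $\tau_0$ of this line, where $\Theta_1\ne0$ and $\nabla T=\Theta_1\nabla\Theta_0$. If $\Theta$ divides $H(\Theta)$, then $H(T)=0$ at this point.

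The adjugate of $\tau_0+B$ is $\kappa ww^{\mathsf T}$, with $\kappa\ne0$ and $w$ a nonzero real vector. Extend $w$ by zeros to a sequence indexed by $\mathbb Z$, and put $c_j=\sum_qw_qw_{q+j}$. Then $\partial T/\partial F_j=\kappa c_{j-2}$, and reversing the columns gives
\[
H(T)=-\kappa^3\det(c_{p-q})_{0\le p,q\le2}.
\]
The last determinant is the Gram determinant of three shifts of $w$. These are linearly independent, so $H(T)\ne0$.
\end{proof}

\begin{prop}\label{generic}
Suppose that all $k_j\ge2$ and that the coefficients of $f_1,\ldots,f_s$ are algebraically independent over $\QQ$. Then every defect is triangular.
\end{prop}
\begin{proof}
Take a defect of degree $t$, and scale each $l_i$ so that one of its coefficients is $1$. Let $E\subseteq\KK'$ be the field generated by $a$, $b$ and the coefficients of the $l_i$.

If the active $\bar f_j$ are replaced by powers of new linear forms, $\Phi_t$ acquires maximal rank by Lemma~\ref{hermite}. So some maximal minor of $\Phi_t$ is a nonzero polynomial over $E$ in the coefficients of the active binary forms. It is homogeneous in each form and vanishes at $(\bar f_j)$. Among all nonzero polynomials with these properties, choose $\Pi$ of least degree. Some partial derivative of $\Pi$ is nonzero, and by minimality it does not vanish at $(\bar f_j)$. Hence, for some active $f=f_j$ of degree $k$, the differential of $\Pi$ with respect to the $j$-th form is a nonzero functional $\varphi:R_k\to\KK'$. Euler's relation gives $\varphi(\bar f)=0$.

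Extend the coefficients of $f_1,\ldots,f_s$ to a transcendence basis of $\KK$ over $\QQ$. For $g\in S_k$, let $D_g$ be the derivation of $\KK$ which sends the coefficients of $f$ to those of $g$ and kills the rest of the basis. Extend it to $\KK'$ by $D_ga=D_gb=0$. Let $G$ be the kernel of the $\KK$-linear map
\begin{equation}\label{move}
S_k\longrightarrow\KK^{2n},\qquad g\longmapsto(D_gl_1,\ldots,D_gl_n).
\end{equation}
If $g\in G$, then $D_g$ kills $E$, and applying it to $\Pi((\bar f_j))=0$ yields $\varphi(\bar g)=0$. Since $f$ is irreducible, Lemma~\ref{count} gives
\[
2k\le r_0+\cdots+r_k\le\codim G\le2n\le2N\le2\max(\rho,0)\le2k.
\]
So equality holds throughout. This has the following consequences.
\begin{itemize}
\item The only active form is $f=f_1$, and the powers are $l_1^t,\ldots,l_k^t$.
\item We have $r_i=2$ for $0<i<k$, and the $\bar g$ with $g\in G$ span $\ker\varphi$.
\item The map \eqref{move} is onto. Hence the $2k$ free coefficients of the $l_i$ are algebraically independent over $\QQ$.
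\end{itemize}

If $k=3$, the defect is therefore triangular. If $k=2$, then on a general tangent line to the conic $f=0$, the forms $f,l_1^t,l_2^t$ become powers of pairwise independent linear forms. They have maximal rank by Lemma~\ref{hermite}, a contradiction.

Suppose $k\ge4$. Write $\bar l_i=\alpha_i(x+u_iy)$ and $\bar\omega=\prod(Y-u_iX)$. As $\Phi_t$ is square and singular, and the $\bar l_i^{\,t}$ are independent, there is an $h\ne0$ with $\bar fh\in\spn(\bar l_i^{\,t})$. The operator $\bar\omega(\partial_x,\partial_y)$ kills this span, so $P(\bar f,\bar\omega)=0$. Let $\Theta$ be an irreducible factor of $P$ over $\QQ$ vanishing at $(\bar f,\bar\omega)$.

The $\KK'$-linear combinations of the $D_g$ take arbitrary values on $u_1,\ldots,u_k$, since \eqref{move} is onto. Those with $g\in G$ kill the $u_i$, and their values on $\bar f$ fill the $k$-dimensional space $\ker\varphi$. Hence the $u_i$ are algebraically independent, and the coordinates of $(\bar f,\bar\omega)$ generate a field of transcendence degree at least $2k$ over $\QQ$. This point lies in the $(2k+1)$-dimensional affine space $\omega_k=1$, so it is a generic point of the hypersurface $\Theta=0$. Thus every bihomogeneous polynomial over $\QQ$ which vanishes there is divisible by $\Theta$.

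Since the $u_i$ are independent, $\Theta$ has positive degree in $F$. Applying $D_g$ with $g\in G$ to $\Theta(\bar f,\bar\omega)=0$ shows that the functional
\[
x^{k-j}y^j\longmapsto\frac{\partial\Theta}{\partial F_j}(\bar f,\bar\omega)
\]
kills $\ker\varphi$, so it is a multiple of $\varphi$. As $r_2=2$, the determinant $H(\Theta)$ vanishes at $(\bar f,\bar\omega)$. So $\Theta$ divides $H(\Theta)$, contrary to Lemma~\ref{hankel}.
\end{proof}

Next we determine the triangular defects.

\begin{lem}\label{cubic}
Let $f$ be a smooth cubic which is not a sum of three cubes, and let $t\ge3$. If $f,x^t,y^t,z^t$ do not have maximal rank in degree $t$, then $t=3$ and $f\in\spn(x^3,y^3,z^3,xyz)$.
\end{lem}
\begin{proof}
Let $R=\KK[y,z]$, and write $f=p_0+xp_1+x^2p_2+x^3p_3$ with $p_i\in R$. For $\ell\in R_1$, the restriction of $f$ to the line $x=\epsilon\ell$ is $f_\epsilon=p_0+\epsilon\ell p_1+\cdots$. If $h_1,\ldots,h_{t-2}$ is a basis of $R_{t-3}$, then
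\begin{equation}\label{det}
\det(f_\epsilon h_1,\ldots,f_\epsilon h_{t-2},y^t,z^t,\ell^t)=0
\end{equation}
for all $\epsilon\ne0$, hence identically. Set $\epsilon=0$. The $\ell^t$ span the three-dimensional space $R_t/p_0R_{t-3}$, so $y^t$ and $z^t$ are dependent there:
\[
p_0h=cy^t+c'z^t\ne0 .
\]
Similar relations hold on the lines $y=0$ and $z=0$. If $c'=0$, then $p_0$ is a multiple of $y^3$, so $f(0,0,1)=0$. The relation on $y=0$ then makes $f(x,0,z)$ a multiple of $x^3$, and $f$ is singular at $(0:0:1)$. So $c'\ne0$, and likewise $c\neq0$. When $t=3$, the three relations give the assertion.

Suppose $t\ge4$. The form $p_0$ has three distinct roots $(y,z)=(1,\zeta_i)$, and $h$ vanishes at none of them. In \eqref{det}, replace the column $z^t$ by $(f_\epsilon h-cy^t-c'z^t)/\epsilon$, and then set $\epsilon=0$. We find that $y^t$, $\ell p_1h$, $\ell^t$ are dependent modulo $p_0$. Write $\ell=\alpha y+\beta z$, $\lambda_i=\alpha+\zeta_i\beta$ and $e_i=(p_1h)(1,\zeta_i)$. Evaluating at the three roots gives the identity
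\[
\lambda_1^t(e_3\lambda_3-e_2\lambda_2)+\lambda_2^t(e_1\lambda_1-e_3\lambda_3)+\lambda_3^t(e_2\lambda_2-e_1\lambda_1)=0
\]
in $\KK[\alpha,\beta]$. Since $6\le t+2$, Lemma~\ref{hermite} in degree $t+1$ shows that the three linear coefficients vanish. So all $e_i=0$, and the quadric $p_1$ is zero. By symmetry, no variable occurs with exponent one in any term of $f$. Then $f$ is a sum of three cubes, a contradiction.
\end{proof}

To pass from generic forms to a Zariski open set, we must bound the degree of a defect. We use the following theorem of Brownawell--Masser \cite{BM}. Let $Y$ be a smooth projective curve of genus $g$ over $\KK$, and let $v_1,\ldots,v_r\in\KK(Y)^*$ have all their zeros and poles in a finite set $\Sigma$. If $\sum v_i=0$ and no proper nonempty subsum vanishes, then
\begin{equation}\label{BMbound}
\deg(v_i/v_j)\le\binom{r-1}{2}\big(|\Sigma|+\max(0,2g-2)\big).
\end{equation}

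\begin{prop}\label{large}
For each $k\ge2$ there is an integer $t_0(k)$ such that a single smooth form $f$ of degree $k$ has no defect of degree $t\ge t_0(k)$.
\end{prop}
\begin{proof}
Below, ``bounded'' means bounded in terms of $k$ alone. Take a defect of degree $t\ge k$. Then $N\le\rho=k$, and $\Phi_t$ is never injective. Let $C=V(f)$ and $Z=C\cap V(l_1\cdots l_n)$. Choose coordinates so that $(0:0:1)$ lies neither on $C$, nor on a line joining two points of $Z$, nor on a tangent to $C$ at a point of $Z$, and so that $x=0$ misses $Z$.

Let $z_1,\ldots,z_k$ be the roots of $f(1,\sigma,z)$ in a splitting field $\KK(Y)$ over $\KK(\sigma)$. The cover $Y\to\PP^1$ has degree at most $k!$ and at most $k(k-1)$ branch points, so $Y$ has bounded genus. The nonzero functions $\lambda_{i\nu}=l_i(1,\sigma,z_\nu)$ and $z_\nu-z_\mu$, $\nu\neq\mu$, have bounded degree.

Evaluate a nonzero element of $\ker\Phi_t$, for the line $y=\sigma x$, at the points $(1,\sigma,z_\nu)$. This shows that the $N\times N$ matrix
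\[
\big(\lambda_{i\nu}^{d_i}z_\nu^j\big),\qquad 1\le\nu\le N,\quad 1\le i\le n,\quad 0\le j<m_i,
\]
is singular. Laplace expansion gives $\sum_\pi v_\pi=0$. Here $\pi$ runs over the maps $\{1,\ldots,N\}\to\{1,\ldots,n\}$ with $|\pi^{-1}(i)|=m_i$, and
\[
v_\pi=\pm\prod_\nu\lambda_{\pi(\nu)\nu}^{\,t+1-m_{\pi(\nu)}}\prod_{\substack{\mu<\nu\\ \pi(\mu)=\pi(\nu)}}(z_\nu-z_\mu)\ne0 .
\]
Applying \eqref{BMbound} to a minimal vanishing subsum, we find $\pi\ne\pi'$ such that $v_\pi/v_{\pi'}$ has bounded degree.

Choose $\nu$ with $i=\pi(\nu)\ne\pi'(\nu)=i'$. The function $l_i/l_{i'}$ is nonconstant on $C$, so it has a zero $p\in Z$. Let $\eta\in Y$ be a preimage of $p$ under the map $(1:\sigma:z_\nu)$. By the choice of coordinates, all $\lambda_{j\mu}$ with $\mu\ne\nu$ are units at $\eta$. Hence $\ord_\eta(v_\pi/v_{\pi'})$ differs by a bounded amount from
\[
(t+1)\ord_\eta(\lambda_{i\nu}/\lambda_{i'\nu})\ge t+1 .
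\]
So $t$ is bounded.
\end{proof}

\begin{thm}\label{main}
Let $s\ge0$ and $1\le k_1\le\cdots\le k_s$. There is a dense Zariski open set $U\subseteq S_{k_1}\times\cdots\times S_{k_s}$ with the following property. If $(f_1,\ldots,f_s)\in U$ and
\[
I=\langle f_1,\ldots,f_s,l_1^{d_1},\ldots,l_n^{d_n}\rangle
\]
is Artinian, for any $n\ge0$, any $l_i\in S_1$ and any $d_i\ge1$, then $S/I$ fails WLP if and only if $I$ is of Togliatti type. Such an $I$ exists if and only if exactly one $k_j$ is at most $3$, and it equals $3$.
\end{thm}
\begin{proof}
Ideals of Togliatti type fail WLP, as noted in the introduction. For $s=0$, WLP follows from Lemmas~\ref{restrict} and~\ref{hermite}. If $k_1=1$ and $f_1\ne0$, then $S/I$ is a quotient of a polynomial ring in two variables, and has WLP by \cite[Proposition 4.4]{HMNW}. So assume $s\ge1$ and $k_1\ge2$.

Let $U_0$ be the dense open set on which $f_1$ is smooth, $f_1$ is not a sum of three cubes if $k_1=3$, and $f_1,f_2$ are coprime if $s\ge2$. There is a $t_0$ such that no tuple in $U_0$ has a defect of degree $t\ge t_0$. For $s=1$ this is Proposition~\ref{large}. For $s\ge2$ take $t_0=k_1+k_2-1$, since from this degree on $f_1$ and $f_2$ already make $\Phi_t$ surjective on a general line.

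For $t<t_0$ there are finitely many possible lists of weights. By Chevalley's theorem, the tuples having a nontriangular defect of degree less than $t_0$ form a constructible set defined over $\QQ$. By Proposition~\ref{generic}, applied over a sufficiently large algebraically closed field, this set does not contain the generic point. Let $U$ be the complement of its closure in $U_0$. For a tuple in $U$, every defect is triangular, and has degree $3$ by Lemma~\ref{cubic}.

Suppose that the tuple lies in $U$ and $S/I$ fails WLP. Discarding redundant powers, we may assume that the $l_i$ are pairwise independent. By Lemma~\ref{restrict}, the generators fail to have maximal rank in some degree $t$. Omit the powers of degree greater than $t$. The remaining ones produce a defect, so $t=k_1=3$, only $f_1$ is active, and $\rho=3$.

Moreover $N\ge3$, and every way of lowering the weights to total $3$ gives three powers of weight one. So all the weights equal one. Four cubes would make $\Phi_3$ surjective by Lemma~\ref{hermite}. Hence there are exactly three, which we may take to be $x^3,y^3,z^3$. By Lemma~\ref{cubic}, $f_1\in\spn(x^3,y^3,z^3,xyz)$, and its coefficient of $xyz$ is nonzero by the choice of $U_0$. Thus $I$ is of Togliatti type, and the degrees are as stated.

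Conversely, for these degrees, put the smooth cubic $f_1$ in Hesse form and adjoin $x^3,y^3,z^3$.
\end{proof}

No genericity is needed when the extra generators involve only two variables. The proof uses the Wronskian fact which underlies the Strong Lefschetz Property in two variables.

\begin{thm}\label{binary}
Let $J\subseteq\KK[x,y]$ be any homogeneous ideal. If $I=JS+\langle l_1^{d_1},\ldots,l_n^{d_n}\rangle$ is Artinian, then $S/I$ has WLP.
\end{thm}
\begin{proof}
Absorb into $J$ the powers lying in $\KK[x,y]$, and assume the remaining $l_i$ are pairwise independent. It suffices to find, for each $t$, one $L$ of maximal rank on $A_{t-1}$. Let $\delta=\dim J_t$. After a general linear change of $x,y$, the forms $y$ and $l_i(0,y,z)$ are pairwise independent, and the Wronskian of $J_t$ does not vanish at $x=0$. So $J_t$ has a basis
\[
g_j=x^jy^{t-j}+(\text{terms of higher degree in }x),\qquad 0\le j<\delta .
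\]
Take $L=x-\epsilon z$ and $R=\KK[y,z]$. As $\epsilon\to0$, the forms $\epsilon^{-j}\bar g_j$ tend to $z^jy^{t-j}$, a basis of $y^{t+1-\delta}R_{\delta-1}$. By Lemma~\ref{hermite}, the map
\[
J_t\oplus\bigoplus_iR_{t-d_i}\longrightarrow R_t
\]
therefore has maximal rank for general $\epsilon\neq0$. If it is surjective, so is $\cdot L:A_{t-1}\to A_t$.

Suppose it is injective, and let $Lg\in I_t$. Since $S=\KK[x,y,L]$, we can write $Lg=p+Lp'+\sum c_il_i^{d_i}$ with $p\in J_t$ and $p'\in JS$. Injectivity gives $p=0$ and $L\mid c_i$ for all $i$. So $g\in I$.
\end{proof}

In Theorem~\ref{main}, ``general'' cannot be replaced by ``smooth''.

\begin{exm}
Let $k\ge5$ be odd, and let $l_1,\ldots,l_k$ define lines with no three concurrent. Restricting to $l_1=0$ and using Lemma~\ref{hermite} shows that $l_1\cdots l_k\notin\spn(l_i^k)$. So $\langle l_1^k,\ldots,l_k^k,l_1\cdots l_k\rangle$ fails WLP by \cite[Proposition 3.2]{DIV}. The last generator may be replaced by $l_1\cdots l_k+\sum c_il_i^k$, which is smooth for general $c_i$ by Bertini's theorem. On the other hand, by Proposition~\ref{large} and Lemma~\ref{restrict}, {\em every} smooth form of degree $k\ge2$ gives WLP when all the exponents are at least $t_0(k)$.
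\end{exm}

Theorem~\ref{binary} does not extend to two ideals of binary forms, nor to multiplication by general forms of higher degree.

\begin{exm}
For $I=\langle x^3y,x^3z,x^4,y^4,z^4\rangle$ we have $\dim A_3=\dim A_4=10$, and $x^3$ lies in the socle, so WLP fails. The ideal $\langle x^2,xy,y^5,z^3\rangle$ has WLP by Theorem~\ref{binary}. However, $\dim A_1=\dim A_4=3$, and every cubic annihilates $x$.
\end{exm}

\medskip
\noindent{\bf Concluding Remarks.} Theorems~\ref{main} and~\ref{binary} give two families of the kind sought in \cite{SS}. That paper also asks whether multiplication by a general form of any degree has maximal rank on a quotient of $S$ by powers of linear forms. We have not settled this question. The last example shows that the answer is no for the larger class in Theorem~\ref{binary}. It would also be interesting to know whether Theorem~\ref{main} remains true when an arbitrary ideal of binary forms is adjoined along with the powers.

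\end{document}
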